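\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{corr}{Corollary}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\RM}{\mathbb{R}}
\newcommand{\CM}{\mathbb{C}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bka}{\boldsymbol{\kappa}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator*{\Res}{Res}

\title{A Sum Rule and Sharp Criteria for Co-Periodic Transverse Instability in the Generalized Kadomtsev-Petviashvili Equation}
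\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which periodic traveling waves of the generalized Korteweg-de Vries equation are spectrally unstable to co-periodic transverse perturbations in the generalized Kadomtsev-Petviashvili equation. The sufficient condition of Johnson and Zumbrun is replaced by necessary and sufficient conditions, valid for both signs of dispersion, every amplitude and every $C^2$ nonlinearity $f$. For smoother $f$ we prove an exact sum rule: the growth rates for the two signs, integrated over the squared transverse wave number, add up to an explicit quadratic functional of $f'(u)$. A matrix version of this identity leads to a moment problem. It shows that for negative dispersion every wave is co-periodically unstable, apart from the cnoidal waves and a family built from Mathieu functions. The latter are the only waves that are stable for both signs. For smooth $f$, each spectral instability gives a nonlinear one.
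\end{abstract}

\section{Introduction}

The generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gkdv}
u_t=u_{xxx}+f(u)_x
\end{equation}
describes long unidirectional waves in dispersive media. Allowing slow variation in a second direction leads to the generalized Kadomtsev-Petviashvili (gKP) equation
\begin{equation}\label{gkp}
\left(u_t-u_{xxx}-f(u)_x\right)_x+\sigma u_{yy}=0,
\end{equation}
introduced for quadratic $f$ in \cite{KP}. It is called gKP-I when $\sigma=+1$ (positive dispersion) and gKP-II when $\sigma=-1$ (negative dispersion). The periodic traveling waves $u(x+ct)$ of \eqref{gkdv} are parametrized by the speed $c$ and two constants of integration $a$ and $E$. We write $T$ for the minimal period, $M=\int_0^Tu\,dx$ and $P=\int_0^Tu^2dx$.

We study the stability of such a wave in \eqref{gkp} under \emph{co-periodic} perturbations, which have period $T$ in $x$ and a wave number $k$ in $y$. Spectral instability in this class implies spectral instability to subharmonic, bounded and localized perturbations. It is harder to establish than those, since there is no Floquet exponent to adjust.

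The general result on this question is due to Johnson and Zumbrun \cite{JZ}. Using the periodic Evans function, they proved instability for $0<|k|\ll1$ whenever
\begin{equation}\label{JZ}
\sigma\,\{T,M\}_{a,E}>0,\qquad \{T,M\}_{a,E}:=T_aM_E-T_EM_a .
\end{equation}
Other work concerns particular waves. Hakkaev, Stanislavova and Stefanov \cite{HSS} proved instability of cnoidal and dnoidal waves for positive dispersion, by a criterion related to that of Rousset and Tzvetkov \cite{RT2}. Waves of small amplitude were studied by Haragus \cite{Ha} and, for general dispersion, by Bhavna, Kumar and Pandey \cite{BKP}. The stability of cnoidal waves in the integrable KP-II equation was found in \cite{KSF,Sp} and proved by means of commuting operators by Haragus, Li and Pelinovsky \cite{HLP}. These results do not say what happens to a general wave when \eqref{JZ} fails. The difficult case is gKP-II, where the Morse index of the energy tends to infinity with $k$ and infinitely many collisions of eigenvalues may or may not produce instability.

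Our aim is to settle the co-periodic problem. Let $\Sigma$ be the symmetric matrix $\partial(T,M)/\partial(E,a)$, so that $\det\Sigma=-\{T,M\}_{a,E}$. We prove the following.
\begin{itemize}
\item In gKP-I, the wave is stable for all $k$ if $\Sigma$ is positive semidefinite. Otherwise it is unstable exactly on a band $0<|k|<k_1$. In gKP-II, it is stable for all small $k$ if $\Sigma$ has exactly one positive eigenvalue and $\det\partial(T,M,P)/\partial(a,E,c)>0$. Otherwise it is unstable for all small $k\ne0$ (Theorem \ref{t:low}).
\item If $\gamma_{\rm I}(k)$ and $\gamma_{\rm II}(k)$ are the sums of the positive growth rates in the two equations, and $q=f'(u)-c$ has mean $q_0$, then (Theorem \ref{t:sum})
\[
\int_0^\infty\big(\gamma_{\rm I}(k)+\gamma_{\rm II}(k)\big)\,k\,dk=\frac1{240}\int_0^T\Big(q_{xx}^2-\big(\tfrac{2\pi}{T}\big)^4(q-q_0)^2\Big)dx .
\]
\item In gKP-II, the wave is co-periodically stable for all $k$ if and only if $f$ is at most quadratic on its range or $f'(u(x))$ is a constant plus a first harmonic (Theorem \ref{t:main}). The second alternative does occur for non-quadratic, strictly convex $f$.
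\item Each of these spectral instabilities yields nonlinear orbital instability on a torus (Theorem \ref{t:nl}), as was anticipated in \cite{JZ}.
\end{itemize}
We assume $f\in C^2$ in Theorems \ref{t:low} and \ref{t:main}, $f\in C^5$ in Theorem \ref{t:sum}, and $f\in C^\infty$ in Theorem \ref{t:nl}. No convexity, nondegeneracy or one-dimensional stability is assumed.

Theorems \ref{t:low} and \ref{t:nl} adapt known tools: index formulas of the kind found in \cite{BrJK,BMR}, the even-odd comparison of Jones \cite{Jo} and Grillakis \cite{Gri}, and the approximate solutions of Grenier \cite{Gre}, which were applied to KP-I solitary waves in \cite{RT1}. The main novelty lies in Theorems \ref{t:sum} and \ref{t:main}. We treat $\kappa=-\sigma k^2$ as a complex variable, so that gKP-I and gKP-II become the two halves of one real axis, and we integrate along that axis. If gKP-II has no unstable modes, then a Hankel matrix formed from the Fourier coefficients of $q$ turns out to be the Gram matrix of the unstable modes of gKP-I. Hamburger's theorem continues $q$ into the complex plane, and a study of its singularities identifies it.

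Sum rules are a classical source of rigidity for Schr\"odinger operators; see for example \cite{KS}. The nonreal eigenvalues of Hermitian pencils, and Herglotz functions obtained by summing over the eigenvalues in a half-plane, appear in work on the Bessis-Moussa-Villani conjecture \cite{St,He,DLV,PRT}. Our matching of Laurent coefficients is in the spirit of \cite{AMM}.

Section 2 collects the facts we need about the waves. Section 3 contains the stability analysis and the four theorems, and Section 4 discusses what remains open. The appendix treats the cnoidal waves.

\section{Properties of the Periodic Traveling Waves}

Let $c\in\RM$ and let $u$ be a nonconstant periodic solution of $u'''+f(u)'-cu'=0$, where $f$ is $C^2$ near the range $[u_-,u_+]$ of $u$. With $F'=f$, two integrations give
\begin{equation}\label{quad}
\tfrac12(u')^2=E-V(u),\qquad V(u)=F(u)-au-\tfrac c2u^2 .
\end{equation}
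The orbit contains no equilibrium, so $V'(u_\pm)\ne0$. We fix the phase by $u(0)=u_-$. Then $u$ is even and $u'>0$ on $(0,T/2)$. By the implicit function theorem, $u$, $T$, $M$ and $P$ are $C^1$ functions of $(a,E,c)$. The action $K=2\int_{u_-}^{u_+}\sqrt{2(E-V)}\,du$ satisfies $(K_E,K_a,K_c)=(T,M,P/2)$. Hence
\begin{equation}\label{SigmaJ}
\Sigma:=\begin{pmatrix}T_E&T_a\\M_E&M_a\end{pmatrix}=\nabla^2_{E,a}K,\qquad
J:=\det\frac{\partial(T,M,P)}{\partial(a,E,c)}=-2\det\nabla^2_{E,a,c}K .
\end{equation}

Replacing $u(x)$ by $u(sx)$, $s>0$, multiplies $f,a,E,c$ by $s^2$ and changes neither the signature of $\Sigma$ nor the sign of $J$. \emph{In all proofs we take the period of the given wave to be $2\pi$.} We set
\[
q=f'(u)-c=\sum_{m\in\ZM}q_me^{imx},\qquad \cL=-\partial_x^2-q,\qquad A=-\partial_x\cL\partial_x=\partial_x^4+\partial_xq\partial_x .
\]
Here $q\in C^1$ and $q_m=q_{-m}\in\RM$. Differentiating $u''=-V'(u)$ gives
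\begin{equation}\label{var}
\cL u'=\cL u_E=0,\qquad \cL u_a=-1,\qquad \cL u_c=-u .
\end{equation}

Let $L^2_0$ be the space of periodic $L^2$ functions of mean zero, with inner product $\ip vw=\frac1{2\pi}\int_0^{2\pi}v\bar w\,dx$. The operator $A$ is self-adjoint on $L^2_0$ with domain $H^4\cap L^2_0$, is bounded below, and has compact resolvent. In the basis $e^{imx}$, $m\neq0$, its matrix is
\begin{equation}\label{Amn}
A_{mn}=m^4\delta_{mn}-mn\,q_{m-n}.
\end{equation}
It commutes with the reflection $(Rw)(x)=w(-x)$, and we call its even and odd parts $A_e$ and $A_o$. We write $n_-$ and $n_0$ for the number of negative and of zero eigenvalues, and $\tilde u=u-M/T$.

The next lemma is a variant of the index formulas of \cite{BrJK,BMR}. We give a proof that includes the degenerate cases. For $\delta=(\delta E,\delta a)\in\RM^2$, the symbols $\delta u,\delta T,\delta M,\delta P$ denote derivatives in the direction $\delta$.

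\begin{lem}\label{l:index}
The operator $A_e$ is nonnegative, with kernel spanned by $\tilde u$. Moreover $n_-(A_o)=n_-(\Sigma)$ and $n_0(A_o)=n_0(\Sigma)$, and $\ker A_o$ is spanned by the functions $\partial_x^{-1}\delta u$ with $\Sigma\delta=0$.
\end{lem}

\begin{proof}
For real $w$ of either parity, $\ip{Aw}w=\pi^{-1}\ell(w')$, where $\ell(v)=\int_0^\pi((v')^2-qv^2)dx$. When $w$ ranges over the even part of the form domain, $v=w'$ ranges over $H^1_0(0,\pi)$. The positive function $u'$ is the Dirichlet ground state of $\cL$ on $(0,\pi)$, which gives the first claim.

When $w$ is odd, $v$ ranges over $Y=\{v\in H^1(0,\pi):\int_0^\pi v=0\}$. The form $\ell$ is positive definite on $Y_0=Y\cap H^1_0$, because $\int_0^\pi u'\ne0$. Given $\delta$, choose $s$ so that $v_\delta=\delta u+su'$ lies in $Y$. By \eqref{var}, $\cL v_\delta$ is constant, so $v_\delta$ is $\ell$-orthogonal to $Y_0$. Differentiating the relations $V(u_\pm)=E$, $u'(0)=u'(T/2)=0$ and $M=2\int_0^{T/2}u$ gives
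\begin{gather*}
v_\delta(0)=\frac{\delta E+u_-\delta a}{V'(u_-)},\qquad v_\delta(\pi)=\frac{\delta E+u_+\delta a}{V'(u_+)},\\
v_\delta'(0)=-sV'(u_-),\qquad v_\delta'(\pi)=(\tfrac12\delta T-s)V'(u_+),\qquad
\tfrac12\delta M=\tfrac12u_+\delta T-s(u_+-u_-).
\end{gather*}
The first line shows that $Y=Y_0\oplus\{v_\delta:\delta\in\RM^2\}$. Integration by parts now yields
\[
\ell(v_\delta)=\big[v_\delta v_\delta'\big]_0^\pi=\tfrac12(\delta T\,\delta E+\delta M\,\delta a)=\tfrac12\,\delta\cdot\Sigma\delta .
\]
This proves the two counts. If $\Sigma\delta=0$, then $s=0$ and $v_\delta=\delta u$.
\end{proof}

We call $u$ a \emph{Mathieu wave} if $q(x)=\beta+\alpha\cos(2\pi x/T)$ for some $\alpha,\beta\in\RM$.

\begin{lem}\label{l:mathieu}
For every $\alpha\ne0$ and every $c$ there is a Mathieu wave whose nonlinearity is real analytic and not quadratic on its range, with $\alpha f''<0$. On the other hand, if $f$ is entire, or if $f(u)=Cu^\nu$ and $u>0$, then $u$ is not a Mathieu wave unless $f$ is affine.
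\end{lem}

\begin{proof}
For a Mathieu wave, $u'$ is a ground state $\varphi>0$ of $-\partial_x^2-\alpha\cos x$ on $(0,\pi)$ with Dirichlet conditions, and $\beta$ is its eigenvalue. Any such $\varphi$ extends to an odd, $2\pi$-periodic entire function. Its primitives therefore have the form $U(\cos x)$ with $U$ entire, and $U'<0$ on $[-1,1]$ because the zeros of $\varphi$ are simple. If $\alpha\ne0$, then $U$ is not a polynomial, since the highest harmonic of $\alpha\varphi\cos x$ could not cancel in the equation for $\varphi$.

To construct a wave, put $u=U(\cos x)$ and $f'=c+\beta+\alpha U^{-1}$ near $U([-1,1])$. Then $u'''+f(u)'-cu'=\varphi''+(\beta+\alpha\cos x)\varphi=0$, and $f''\circ U=\alpha/U'$ is not constant.

For the second assertion, $\alpha=0$ forces $f$ to be affine. If $\alpha\ne0$, then $f'(U(s))=c+\beta+\alpha s$. For entire $f$ this makes $U$ injective on $\CM$, hence affine. For $f=Cu^\nu$ it makes the entire function $U$ a power of an affine function, hence a polynomial. Both are impossible.
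\end{proof}

\section{Transverse Stability Analysis}

In the frame of the wave, \eqref{gkp} reads
\begin{equation}\label{moving}
\left(\psi_t-\psi_{xxx}-f(\psi)_x+c\psi_x\right)_x+\sigma\psi_{yy}=0 .
\end{equation}
The linearization at $u$ has the solution $e^{-\mu t+iky}v(x)$ when $v''''+(qv)''+\mu v'+\sigma k^2v=0$. For $k\ne0$, a periodic solution $v$ has mean zero. Writing $v=w'$ with $w\in L^2_0$, we obtain
\begin{equation}\label{spec}
(A+\mu\partial_x-\kappa)w=0,\qquad \kappa:=-\sigma k^2 .
\end{equation}
Thus $\kappa<0$ is gKP-I, $\kappa>0$ is gKP-II, and $\kappa=0$ is the one-dimensional problem. For real $\kappa$, reflection and conjugation show that the eigenvalues $\mu$ are symmetric about both axes. We define
\[
\gamma(\kappa)=\sum_{\Re\mu>0}\Re\mu,
\]
counting algebraic multiplicities as eigenvalues of $-\partial_x^{-1}(A-\kappa)$. The wave is \emph{unstable at $k$} if $\gamma(-\sigma k^2)>0$, and \emph{stable at $k$} otherwise.

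It is convenient to put $D=-i\partial_x$ and $\omega=i\mu$, so that \eqref{spec} becomes
\[
\cA(\omega,\kappa)w=0,\qquad \cA(\omega,\kappa):=A+\omega D-\kappa .
\]
Instability means that some eigenvalue $\omega$ is not real. If $\Im\kappa\ne0$, then no eigenvalue $\omega$ is real, because $A+\omega D$ is self-adjoint for real $\omega$. Let $A_N$ be the truncation of \eqref{Amn} to $0<|m|,|n|\le N$, and let $\gamma_N$ be defined from $A_N$ as $\gamma$ is from $A$.

\begin{lem}\label{l:discs}
Let $\kappa\in\CM$ with $|\kappa|\le\kappa_0$. Put $b=1+\|q\|_\infty+\kappa_0$ and $\Delta_m=\{|\omega+m^3|<2b|m|\}$.
\begin{enumerate}
\item[(i)] There is $m_0=m_0(b)$ such that each $\Delta_m$ with $|m|>m_0$ contains exactly one eigenvalue, which is simple, and is real for real $\kappa$. There are $2m_0$ other eigenvalues, and they lie in the remaining discs.
\item[(ii)] The function $\gamma$ is finite and continuous on $\RM$, and $\gamma_N\to\gamma$ pointwise and locally boundedly.
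\item[(iii)] If $\phi\in L^2_0$ is a trigonometric polynomial, then as $\omega\to\infty$ outside the discs, uniformly for $|\kappa|\le\kappa_0$,
\[
\ip{\cA(\omega,\kappa)^{-1}\phi}\phi=\omega^{-1}\ip{D^{-1}\phi}\phi+O(|\omega|^{-2}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be the projection onto $L^2_0$. Then $D^{-1}\cA D^{-1}=G^{-1}-B$, where $G$ is the Fourier multiplier $m/(m^3+\omega)$ and $B=\Pi q+\kappa D^{-2}$ has norm at most $b$. Outside the discs $\|G\|\le1/(2b)$, so $\|(G^{-1}-sB)^{-1}\|\le1/b$ for $0\le s\le1$. For large $|m|$ the closure of $\Delta_m$ is disjoint from those of the other discs. The count in (i) follows by continuation from $s=0$, and reality follows by symmetry. The same argument applies to $A_N$ for $N\ge m_0$.

The numbers $-\omega$ are the eigenvalues of $D^3-BD$, which depends holomorphically on $\kappa$. If $B_N$ is the truncation of $B$, then $\|(B-B_N)D^{-2}\|\to0$, since $D^{-2}$ is compact. Hence $D^3-B_ND\to D^3-BD$ in the norm resolvent sense, and the $2m_0$ low eigenvalues converge. This proves (ii).

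For (iii), insert $(G^{-1}-B)^{-1}=G+G\big(B+B(G^{-1}-B)^{-1}B\big)G$ and note that $GD^{-1}\phi$ and $G^*D^{-1}\phi$ are $O(|\omega|^{-1})$.
\end{proof}

\subsection{Positive Dispersion and Low Frequency Analysis}

We first use the reflection symmetry to locate real eigenvalues $\mu$.

\begin{lem}\label{l:real}
(i) Let $\kappa<0$. All eigenvalues of \eqref{spec} with $\Re\mu>0$ are real and semisimple, and their number is $n_-(A_o-\kappa)$. The eigenspace of each has a real basis $\{w_j\}$ for which the residue in $\mu$ of $(A+\mu\partial_x-\kappa)^{-1}$ equals
\begin{equation}\label{residue}
-\sum_j\ip{\,\cdot\,}{Rw_j}\,w_j .
\end{equation}
(ii) If $\kappa\in\RM$, $A-\kappa$ is invertible, and $n_-(A_e-\kappa)\ne n_-(A_o-\kappa)$, then \eqref{spec} has an eigenvalue $\mu>0$.
\end{lem}

\begin{proof}
In both cases $A_e-\kappa$ is invertible. Splitting $w=w_e+w_o$, we see that \eqref{spec} is equivalent to
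\[
w_e=-\mu(A_e-\kappa)^{-1}w_o',\qquad (A_o-\kappa+\mu^2S)w_o=0,\qquad S:=-\partial_x(A_e-\kappa)^{-1}\partial_x .
\]
On odd functions, $S$ is compact, self-adjoint and injective, and $n_-(S)=n_-(A_e-\kappa)$.

We claim that for large $s>0$ the operator $A_o-\kappa+sS$ is invertible with exactly $n_-(S)$ negative eigenvalues. It is negative definite, for large $s$, on any fixed finite-dimensional space of smooth functions on which $S$ is. It is also positive definite on the positive spectral subspace of $S$. Otherwise there would be unit vectors in that subspace on which the form is nonpositive, with $s\to\infty$. They would be bounded in $H^2$, and an $L^2$ limit point would be a unit vector in that subspace with $\ip{Sw}w=0$. This is impossible, and the claim follows. Continuity of the eigenvalues in $s\ge0$ now gives (ii).

If $\kappa<0$, then $S>0$ by Lemma \ref{l:index}. Hence $\mu^2$ is real, and the eigenvalues of $A_o-\kappa+sS$ increase strictly with $s$. So there are $n_-(A_o-\kappa)$ positive eigenvalues $\mu$, counted geometrically. For such a $\mu$, the reflection $R$ maps the kernel of $A+\mu\partial_x-\kappa$ onto the kernel of its adjoint. For real $w\ne0$ in the kernel we have $w_e\ne0$ and
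\[
\ip{w'}{Rw}=2\ip{w_o'}{w_e}=-2\mu^{-1}\ip{(A_e-\kappa)w_e}{w_e}<0 .
\]
The operator $R\partial_x$ is symmetric, so we may choose a real basis with $\ip{w_i'}{Rw_j}=-\delta_{ij}$. This excludes Jordan chains and gives \eqref{residue}.
\end{proof}

We can now replace \eqref{JZ} by exact criteria.

\begin{thm}\label{t:low}
Let $f\in C^2$ and let $u$ be a nonconstant periodic traveling wave of \eqref{gkdv}.
\begin{enumerate}
\item[(a)] Let $\sigma=+1$. The operator $A$ has $n_-(\Sigma)\le2$ negative eigenvalues, which we list in increasing order as $-k_j^2$, $k_j>0$. At $k\ne0$ the unstable eigenvalues are real, and their number is $\#\{j:k_j>|k|\}$. Thus $u$ is stable at every $k$ if $\Sigma\ge0$, and otherwise it is unstable at $k\ne0$ exactly when $|k|<k_1$.
\item[(b)] Let $\sigma=-1$. If $\Sigma$ has exactly one positive eigenvalue and $J>0$, then $u$ is stable at all sufficiently small $k$. In every other case it is unstable at all sufficiently small $k\neq0$.
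\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Lemmas \ref{l:index} and \ref{l:real}(i).

For (b), let $\kappa>0$ be small. Then $A-\kappa$ is invertible, $n_-(A_e-\kappa)=1$, and $n_-(A_o-\kappa)=n_-(\Sigma)+n_0(\Sigma)$. By Lemma \ref{l:real}(ii), the wave is unstable unless $\Sigma$ has exactly one positive eigenvalue. Assume from now on that it does.

By Rellich's theorem \cite[Ch.~VII]{Ka}, the eigenvalues of $A+\omega D$ that vanish at $\omega=0$ form analytic branches $\lambda(\omega)$, real for real $\omega$. None vanishes identically, by Lemma \ref{l:discs}. We claim:
\begin{itemize}
\item if $J>0$, some branch has $\lambda'(\omega)>0$ for small $\omega>0$;
\item if $J\le0$, some branch has $\lambda'(0)=0$ and $\lambda''(0)\le0$.
\end{itemize}

Suppose first that $\det\Sigma<0$, so that there is one branch. Let a dot denote differentiation in $c$ with $T$ and $M$ fixed. Then $\dot P=-J/\det\Sigma$, and $A\partial_x^{-1}\dot u=u'$ by \eqref{var}. Second order perturbation theory gives
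\[
\lambda(\omega)=-\frac{\ip{A_o^{-1}u'}{u'}}{\|\tilde u\|^2}\,\omega^2+O(\omega^3)=\frac{\dot P}{4\pi\|\tilde u\|^2}\,\omega^2+O(\omega^3),
\]
and the claim follows. Suppose next that $\Sigma\delta=0$ for a unit vector $\delta$. Then $A\ge0$, with kernel spanned by $\tilde u$ and $\partial_x^{-1}\delta u$. The two branches have slopes $\pm C|\ip{\delta u}u|=\pm C|\delta P|/4\pi$ with $C>0$, while \eqref{SigmaJ} gives $J=\frac12(\tr\Sigma)(\delta P)^2$. This proves the claim if $J>0$. If $J=0$, both slopes vanish, and the lowest eigenvalue is nonpositive for real $\omega$ because $\ip{(A+\omega D)\tilde u}{\tilde u}=0$. The claim follows again.

If $J\le0$, we thus have a branch $\lambda(\omega)=C\omega^r(1+O(\omega))$, $C\ne0$, with either $r\ge3$, or $r=2$ and $C<0$. The equation $\lambda(\omega)=\kappa$ then has a nonreal root for every small $\kappa>0$.

If $J>0$, this equation has a root $\omega_0>0$ with $\lambda'(\omega_0)>0$. A corresponding unit eigenvector $w_+$ satisfies $\ip{(A-\kappa)w_+}{w_+}=-\omega_0\lambda'(\omega_0)<0$, and so does the eigenvector $w_-=Rw_+$ for $-\omega_0$. Eigenvectors for eigenvalues $\omega_1\ne\bar\omega_2$ are orthogonal for the form of $D$, hence for that of $A-\kappa$. The latter form is nondegenerate with two negative directions, so it is positive definite on the orthogonal complement of $w_+$ and $w_-$. An eigenvector for a nonreal $\omega$ would be a null vector in this complement. Hence there is none.
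\end{proof}

\begin{rem}
Condition \eqref{JZ} says that $\det\Sigma<0$ in case (a) and $\det\Sigma>0$ in case (b), so Theorem \ref{t:low} contains the theorem of \cite{JZ}. It also answers, for co-periodic perturbations, the question about snoidal waves raised in \cite{HSS}. Up to scaling and translation these are $u=\sn(x\,|\,m)$ with $0<m<1$, $f=-2mu^3$, $c=-1-m$ and $a=0$. Here $T_a=M_E=0$ by symmetry, and $T_E>0$ because the oscillator is a soft spring. So $u_a$ is the unique even periodic solution of $\cL v=-1$, namely $(1+m-2mu^2)/(1-m)^2>0$. Hence $\Sigma>0$, and these waves are stable in gKP-I at every $k$.
\end{rem}

\subsection{High Frequency Limit and Sum Rules}

We now let $\kappa\to\infty$ in the upper half-plane, where the eigenvalues $\omega$ stay off the real axis. Cauchy's theorem transfers the resulting information to real $\kappa$.

\begin{thm}\label{t:sum}
If $q=f'(u)-c$ belongs to $H^4_{\rm per}$, in particular if $f\in C^5$, then
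\begin{equation}\label{sumrule}
\int_{-\infty}^\infty\gamma(\kappa)\,d\kappa=\frac1{120}\int_0^T\Big((q'')^2-\big(\tfrac{2\pi}T\big)^4(q-q_0)^2\Big)dx .
\end{equation}
\end{thm}

\begin{proof}
Under the scaling of Section 2, $\mu$ and $\kappa$ are multiplied by $s^3$ and $s^4$, and both sides by $s^7$. So we may take $T=2\pi$.

For $\Im\kappa>0$, let $\Theta(\kappa)$ be the sum of those eigenvalues $\omega$ of the matrix $\kappa D^{-1}-D^{-1}A_N$ that lie in the upper half-plane. No eigenvalue is real, so $\Theta$ is holomorphic. It is bounded on bounded sets, and $\Im\Theta$ extends continuously to $\RM$ with boundary value $\gamma_N$. For large $|\kappa|$ the eigenvalues are holomorphic functions $\omega_m=\kappa/m+O(1)$, and $\Theta=\sum_{m>0}\omega_m$. Expanding the logarithm of the characteristic polynomial gives a convergent series $\Theta=\sum_{j\ge-1}c_j\kappa^{-j}$ with real coefficients, where
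\[
c_{r-1}=\frac1{2\pi i\,r}\oint\tr\Big[\big(-D^{-1}A_N(\zeta-D^{-1})^{-1}\big)^r\Big]d\zeta,\qquad r\ge1 .
\]
The contour encloses the points $1/m$ with $m>0$ and none with $m<0$. Integrating $\Theta$ and $\kappa\Theta$ around a large half-disc and taking imaginary parts, we get
\[
\int\gamma_N\,d\kappa=-\pi c_1,\qquad \int\kappa\,\gamma_N\,d\kappa=-\pi c_2 .
\]

In the trace, the terms whose indices all have the same sign integrate to zero. Evaluating the others by residues and using \eqref{Amn}, we find
\[
c_1=-\sum_{m,n=1}^N\frac{m^2n^2q_{m+n}^2}{m+n},\qquad
|c_2|\le2\sum_{l,m,n\ge1}\frac{l^3mn\,|q_{l+m}\,q_{l+n}\,A_{mn}|}{(l+m)(l+n)} .
\]
Since $|A_{mn}|\le m^2n^2(\delta_{mn}+|q_{m-n}|)$, Young's inequality gives
\[
|c_2|\le2\Big(1+\sum_j|q_j|\Big)\sum_{l,m\ge1}\frac{l^3m^6q_{l+m}^2}{(l+m)^2}\le C\sum_{j\ge2}j^8q_j^2<\infty,
\]
uniformly in $N$. Also $\gamma_N(\kappa)=0$ for $\kappa$ below the spectrum of $A$, since then $A_N-\kappa>0$. Therefore $\int|\kappa|\gamma_N\,d\kappa$ is bounded in $N$. Together with Lemma \ref{l:discs}(ii), this allows us to let $N\to\infty$:
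\begin{equation}\label{sumF}
\int\gamma\,d\kappa=\pi\sum_{m,n\ge1}\frac{m^2n^2q_{m+n}^2}{m+n}=\frac\pi{30}\sum_{j\ge1}(j^4-1)q_j^2 .
\end{equation}
Here we used $\sum_{m+n=j}m^2n^2=(j^5-j)/30$. Parseval's identity gives \eqref{sumrule}.
\end{proof}

By \eqref{sumF}, every sufficiently smooth wave that is not a Mathieu wave is unstable for at least one sign of $\sigma$. To learn when all of the integral can come from $\kappa<0$, we need the corresponding identity for eigenfunctions. Only $f\in C^2$ is used from here until Section 3.4.

\begin{lem}\label{l:gram}
Suppose that $\gamma(\kappa)=0$ for all $\kappa>0$. Then there are a Hilbert space $\cH$ (possibly trivial), bounded self-adjoint operators $\bmu$ and $\bka$ on $\cH$, and a periodic $C^4$ function $W(x)=\sum_{m\ne0}\hat W_me^{imx}$ with values in $\cH$, such that $\bka$ has no eigenvalues,
\begin{equation}\label{Wode}
W''''+(qW')'+\bmu W'-\bka W=0,
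\end{equation}
and for all $m,n\ge1$,
\begin{equation}\label{gram}
(\hat W_m,\hat W_n)_\cH=(\hat W_{-m},\hat W_{-n})_\cH=\frac{mn\,q_{m+n}}{m+n},\qquad(\hat W_m,\hat W_{-n})_\cH=0 .
\end{equation}
\end{lem}

\begin{proof}
Fix a nonzero trigonometric polynomial $\phi=\sum_{m\ne0}\phi_me^{imx}$ with $R\phi=\pm\phi$. Put
\[
g(\omega,\kappa)=\ip{\cA(\omega,\kappa)^{-1}\phi}\phi,\qquad
\cF(\kappa)=\lim_{r\to\infty}\int_{-r}^rg(\omega,\kappa)\,d\omega\quad(\Im\kappa>0).
\]

\emph{Step 1: large $\kappa$.} For real $\omega$ and $Q=(\omega D-\kappa)^{-1}$, the resolvent identity gives
\[
g=\ip{Q\phi}\phi-\ip{AQ\phi}{Q^*\phi}+\ip{\cA^{-1}AQ\phi}{AQ^*\phi},\qquad\|\cA^{-1}\|\le1/\Im\kappa .
\]
This shows that $\cF$ is well defined and holomorphic. Also $\Im\cF>0$, because $\Im g>0$. For $\kappa=iy$ the last term is $O(y^{-1}(\omega^2+y^2)^{-1})$. The integral over $\RM$ of $(\omega m-\kappa)^{-1}(\omega n-\kappa)^{-1}$ is zero if $mn>0$ and is $-2\pi i/(\kappa|m-n|)$ if $mn<0$. Hence, as $\kappa=iy\to i\infty$,
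\begin{equation}\label{Fasy}
\cF(\kappa)=i\pi\sum_m\frac{|\phi_m|^2}{|m|}\pm\frac{4\pi i}\kappa\,h(\phi)+O(|\kappa|^{-2}),\qquad
h(\phi):=\sum_{m,n\ge1}\frac{mn\,q_{m+n}}{m+n}\,\bar\phi_m\phi_n .
\end{equation}

\emph{Step 2: boundary values.} Take $r=(n+\frac12)^3$, close the contour once above and once below, and average. By Lemma \ref{l:discs}(iii), the contributions of the two arcs cancel as $n\to\infty$, and
\begin{equation}\label{Fres}
\cF(\kappa)=i\pi\sum_j\sgn(\Im\omega_j)\Res_{\omega=\omega_j}g ,
\end{equation}
where $\omega_j$ runs over the distinct eigenvalues. On a disc $|\kappa|<\kappa_0$, the residue in $\Delta_m$ with $|m|>m_0$ is holomorphic in $\kappa$, and is $O(|m|^{-5})$ by Lemma \ref{l:discs}(iii). Its sign in \eqref{Fres} is constant for $\Im\kappa>0$. The other residues are matrix elements of the eigenprojections of a holomorphic family of rank $2m_0$, and these have only algebraic singularities \cite[Ch.~II, \S1 and Ch.~VII, \S1]{Ka}. Consequently $\cF$ continues holomorphically across $\RM$ except at a locally finite set. At each exceptional point it has a Puiseux expansion with finitely many negative powers.

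For real $\kappa$ we have $g(\bar\omega,\kappa)=\overline{g(\omega,\kappa)}$, so real poles have real residues. Off the exceptional set, \eqref{Fres} therefore gives
\[
\Re\cF(\kappa)=-2\pi\sum_{\Im\omega_j>0}\Im\Res_{\omega=\omega_j}g .
\]
By hypothesis and Theorem \ref{t:low}(a), this vanishes outside $I=[-k_1^2,0]$, where we set $k_1=0$ if $\Sigma\ge0$. For $\kappa<0$ we use \eqref{residue}, noting that a residue in $\omega=i\mu$ is $i$ times the residue in $\mu$. The result is
\begin{equation}\label{ReF}
\Re\cF(\kappa)=\pm2\pi\sum_j|\ip{w_j(\kappa)}\phi|^2 ,
\end{equation}
where $w_j(\kappa)$, $1\le j\le n_-(A_o-\kappa)$, now lists the normalized eigenfunctions of all the positive eigenvalues $\mu_j(\kappa)$.

\emph{Step 3: contour integration.} The bounded harmonic function $\arg\cF\in(0,\pi)$ has boundary value $\pi/2$ almost everywhere outside $I$. By Poisson's formula,
\[
\log\cF(\kappa)={\rm const}+\frac1\pi\int_I\frac{\arg\cF(s)-\pi/2}{s-\kappa}\,ds .
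\]
So $\cF$ extends holomorphically to the complement of $I$, including $\infty$, and \eqref{Fasy} holds in all directions. Moreover $\Re\cF$ has one sign on $\RM$ by \eqref{ReF}, so $\arg\cF$ takes its values in an interval of length $\pi/2$. The leading Puiseux exponent at an exceptional point is therefore at least $-1/2$, and the singularity is integrable. Cauchy's theorem on a large upper half-disc now gives $\int_I\Re\cF\,d\kappa=\pm4\pi^2h(\phi)$, that is,
\[
\frac1{2\pi}\int_I\sum_j|\ip{w_j}\phi|^2d\kappa=h(\phi).
\]
Apply this to the even and odd parts of an arbitrary trigonometric polynomial $\phi\in L^2_0$. The parallelogram law gives
\begin{equation}\label{gram2}
\frac1{2\pi}\int_I\sum_j\big(|\ip{w_j}\phi|^2+|\ip{Rw_j}\phi|^2\big)d\kappa=h(\phi)+h(R\phi).
\end{equation}

\emph{Step 4: construction of $W$.} Let $\Gamma$ be the disjoint union of two copies of each interval $(-k_j^2,0)$, and let $\cH=L^2(\Gamma,d\kappa/2\pi)$. To a point of the first copy we attach the eigenpair $(\mu,w)=(\mu_j,w_j)$, and to a point of the second the eigenpair $(-\mu_j,Rw_j)$. These can be chosen locally analytic off a finite set, hence measurable. Let $\bmu$ and $\bka$ be multiplication by $\mu$ and $\kappa$, and let $W(x)$ be the function on $\Gamma$ with value $w(x)$. Both operators are bounded, by Lemma \ref{l:discs}, and $\bka$ has no eigenvalues. Polarizing \eqref{gram2} gives \eqref{gram}.

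Finally, \eqref{spec} and interpolation give $\|w\|_{C^4}\le C\|w\|_{H^{-2}}$ uniformly on $\Gamma$, and $\int_\Gamma\|w\|_{H^{-2}}^2<\infty$ by \eqref{gram}. By dominated convergence, $W$ is a $C^4$ function with values in $\cH$, and it solves \eqref{Wode}.
\end{proof}

\subsection{Rigidity and Instability for Negative Dispersion}

We now show that \eqref{Wode} and \eqref{gram} nearly determine $q$. Let
\[
p(x)=\frac1{4\sin^2(x/2)}=-\frac{e^{ix}}{(1-e^{ix})^2}=\frac1{x^2}+\frac1{12}+O(x^2).
\]

\begin{lem}\label{l:mero}
In the situation of Lemma \ref{l:gram}, there are a number $\rho_0\ge0$ and at most countably many distinct $t_j\in(-1,1)\setminus\{0\}$ with $\sum t_j^2<\infty$ for which the following holds. Define $\xi_j\in\CM/2\pi\ZM$ by $e^{i\xi_j}=1/t_j$, and let $\Xi=\{\pm\xi_j\}$. Then
\begin{align}
q(x)&=q_0+2q_1\cos x+4\rho_0\cos2x-12\sum_j\big(p(x-\xi_j)+p(x+\xi_j)+2t_j\cos x\big),\label{qmero}\\
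W(x)&=e^{ix}\mathbf e_++e^{-ix}\mathbf e_-+\sum_{\xi\in\Xi}p(x-\xi)\,\mathbf e_\xi ,\label{Wmero}
\end{align}
where the vectors $\mathbf e_\pm,\mathbf e_\xi\in\cH$ are mutually orthogonal, $\|\mathbf e_\pm\|^2=\rho_0$ and $\|\mathbf e_\xi\|^2=12$.
\end{lem}

\begin{proof}
By \eqref{gram}, the Hankel matrix $\big(q_{m+n}/(m+n)\big)_{m,n\ge1}$ is positive semidefinite. Hamburger's theorem \cite{Ak} states that the entries of such a matrix are the moments of a finite positive measure on $\RM$. Thus
\[
q_n=n\int t^{n-2}d\rho(t),\qquad n\ge2 .
\]
These moments tend to zero, so $\rho$ is concentrated on $(-1,1)$. By \eqref{gram} and the density of polynomials, there is an isometry $\cU:L^2(\rho)\oplus L^2(\rho)\to\cH$ with $\cU(mt^{m-1},0)=\hat W_m$ and $\cU(0,mt^{m-1})=\hat W_{-m}$ for $m\ge1$. Abel summation of the Fourier series gives, for $0<x<\pi$ and $z=e^{ix}$,
\begin{equation}\label{rep}
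\begin{aligned}
W(x)&=\cU\Big(\frac z{(1-tz)^2},\ \frac{z^{-1}}{(1-t/z)^2}\Big),\\
q(x)&=q_0+2q_1\cos x+\int\big(\chi(t,z)+\chi(t,1/z)\big)d\rho(t),\qquad\chi(t,z)=\frac{z^2(2-tz)}{(1-tz)^2}.
\end{aligned}
\end{equation}
These formulas continue $W$ and $q$ holomorphically to the strip $0<\Re x<\pi$. Equation \eqref{Wode} persists there, and we write it as
\begin{equation}\label{Z}
W'''+qW'=Z,\qquad Z'=\bka W-\bmu W' .
\end{equation}

Fix $t_0\in(-1,1)\setminus\{0\}$, and let $\xi$ be the boundary point of the strip with $e^{i\xi}=1/t_0$. We approach it horizontally from inside the strip, along $x=\xi+\zeta$ with $\zeta$ real and $|\zeta|=\eps\to0$. Uniformly for $|t|\le1$, the quantity $|1-tz|$ is comparable to $\eps+|t-t_0|$, while $|1-t/z|\ge1-|t_0|$. Put
\[
m_*=t_0^{-2}\rho(\{t_0\}),\qquad \mathbf e=-t_0^{-1}\cU(1_{\{t_0\}},0),
\]
so that $\|\mathbf e\|^2=m_*$. Dominated convergence in \eqref{rep} gives
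\begin{equation}\label{limits}
\zeta^2q\to-m_*,\qquad\zeta^{j+2}W^{(j)}\to(-1)^j(j+1)!\,\mathbf e\quad(j\ge0).
\end{equation}
The first component of $\cU^{-1}W'$ is $iz(1+tz)/(1-tz)^3$, so we also have
\begin{equation}\label{lower}
\rho([t_0-\eps,t_0+\eps])\le C\eps^6\|W'(x)\|^2 .
\end{equation}

Suppose that $m_*>0$. By \eqref{Z} and \eqref{limits}, $Z=O(\eps^{-2})$. Multiplying the first equation in \eqref{Z} by $\zeta^5$ and passing to the limit gives $(-24+2m_*)\mathbf e=0$. Hence $m_*=12$.

Suppose that $m_*=0$. Regard all functions as functions of $r=|\zeta|\in[\eps,r_0]$, where $r_0\le1$, and let $L_\eps=\max_{[\eps,r_0]}r\|W'\|$. Below, $C$ may depend on $r_0$ but not on $\eps$, and $C_1=\|\bmu\|+\|\bka\|$. Integrating from $r_0$ and using $\log(r_0/r)\le1/r$, we obtain $\|W\|\le C+L_\eps/r$ and then $\|Z\|\le C+C_1L_\eps/r$. By \eqref{limits} we can fix $r_0$ so small that $r^2|q|+C_1r^2\le1$ on $(0,r_0]$. Then \eqref{Z} gives $\|W'''\|\le C+L_\eps r^{-3}$, and two integrations give $\|W'\|\le C+L_\eps/(2r)$. So $L_\eps\le C+L_\eps/2$, and $L_\eps$ stays bounded as $\eps\to0$. By \eqref{lower},
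\[
\rho([t_0-\eps,t_0+\eps])=O(\eps^4).
\]

A finite measure gives no mass to the set where its symmetric derivative with respect to Lebesgue measure is zero. The two cases therefore show that
\[
\rho=\rho_0\delta_0+12\sum_jt_j^2\,\delta_{t_j}.
\]
Substituting this into \eqref{rep}, and using $t^2\chi(t,z)=tz(1-tz)^{-2}-tz$, we obtain \eqref{qmero} and \eqref{Wmero}.
\end{proof}

\begin{lem}\label{l:rigid}
If $\gamma(\kappa)=0$ for all $\kappa>0$, then either $q=q_0+2q_1\cos x$ or $q'''+qq'=0$.
\end{lem}

\begin{proof}
Since $\sum t_j^2<\infty$, the series \eqref{qmero} and the orthogonal series \eqref{Wmero} define meromorphic functions on $\CM$, and \eqref{Wode} holds off the poles. Near $\xi\in\Xi$, with $\zeta=x-\xi$ and $\mathbf e=\mathbf e_\xi$, write
\[
q=-12\zeta^{-2}+a_0+a_1\zeta+a_2\zeta^2+\cdots,\qquad W=\mathbf e\,\zeta^{-2}+W_0+W_1\zeta+W_2\zeta^2+\cdots .
\]
The principal part of the left side of \eqref{Wode} is
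\[
6a_0\mathbf e\,\zeta^{-4}+(4a_1\mathbf e+24W_1-2\bmu\mathbf e)\zeta^{-3}+(2a_2\mathbf e+24W_2-\bka\mathbf e)\zeta^{-2}.
\]
It vanishes if and only if
\begin{equation}\label{laurent}
a_0=0,\qquad\bmu\mathbf e=2a_1\mathbf e+12W_1,\qquad\bka\mathbf e=2a_2\mathbf e+24W_2 .
\end{equation}
Since $p$ is even, \eqref{Wmero} shows that $W_1\perp\mathbf e$. So $24a_1=(\bmu\mathbf e,\mathbf e)_\cH$ is real. On the other hand, $q$ is real on the vertical line through $\xi$, where $e^{ix}$ is real, so $a_1$ is purely imaginary. Thus
\begin{equation}\label{a01}
a_0=a_1=0\quad\text{at every pole.}
\end{equation}
For another pole $\eta$, \eqref{laurent} gives $(\bmu\mathbf e_\xi,\mathbf e_\eta)_\cH=144\,p'(\xi-\eta)$, so that $|p'(\xi-\eta)|\le\|\bmu\|/12$. Hence the poles are uniformly separated. They lie on two vertical lines, so $\sum|t_j|<\infty$ and
\[
q(x)=\tau(x)-12\sum_{\xi\in\Xi}p(x-\xi),
\]
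where $\tau$ is an even trigonometric polynomial.

Suppose that $\Xi$ is infinite. The condition $a_0=0$ reads $\tau(\xi)=1+12\sum_{\eta\ne\xi}p(\xi-\eta)$. The right side is bounded on $\Xi$, by separation and the exponential decay of $p$ in the imaginary direction. As $\Im\xi$ is unbounded, $\tau$ is constant. So $q$ and $q''$ are bounded outside disjoint discs of a fixed radius about the poles. By \eqref{a01}, the function $q''+\frac12q^2$ is entire. It is bounded by the maximum principle, hence constant. Therefore $q'''+qq'=0$.

Suppose that $\Xi$ is finite. As $z=e^{ix}\to\infty$, the left side of \eqref{Wode} is $-6\rho_0z^3\mathbf e_++O(|z|^2)$. Thus $\rho_0=0$ and $\mathbf e_\pm=0$. By \eqref{Wmero} and the last equation in \eqref{laurent}, the finite-dimensional span of the $\mathbf e_\xi$ is then invariant under $\bka$. Since $\bka$ has no eigenvalues, $\Xi$ is empty, and $q=q_0+2q_1\cos x$.
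\end{proof}

We have arrived at the main theorem.

\begin{thm}\label{t:main}
Let $f\in C^2$, let $u$ be a nonconstant periodic traveling wave of \eqref{gkdv}, and let $\sigma=-1$. Then $u$ is spectrally stable to co-periodic perturbations at every $k\ne0$ if and only if
\begin{enumerate}
\item[(i)] $f$ is a polynomial of degree at most two on $[u_-,u_+]$, or
\item[(ii)] $u$ is a Mathieu wave, that is, $f'(u(x))=c+\beta+\alpha\cos(2\pi x/T)$ for some $\alpha,\beta\in\RM$.
\end{enumerate}
Every other wave is co-periodically unstable on a nonempty open set of wave numbers $k$.
\end{thm}

\begin{proof}
Suppose that $u$ is stable at every $k\neq0$. By Lemma \ref{l:rigid}, either (ii) holds or $\cL q'=0$. In the latter case $q'$ and $u'$ solve the same second order equation and both vanish at $0$, so $q'=Cu'$. Then $f''=C$ on $[u_-,u_+]$, which is (i).

Conversely, in case (ii) Theorem \ref{t:sum} and the continuity of $\gamma$ give $\gamma\equiv0$. One can also see this from \eqref{Amn}: the positive and negative Fourier modes decouple, and $D$ is definite on each half. Affine $f$ is included in (ii). The remaining waves in (i) are the cnoidal waves of KdV, whose stability is known \cite{Sp,HLP}. Appendix A gives a short proof of it from the sum rule. The last assertion follows from the continuity of $\gamma$.
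\end{proof}

Combining the theorem with Lemma \ref{l:mathieu}, we obtain a statement that covers the usual models.

\begin{corr}
If $f$ is entire and is not a polynomial of degree at most two, then every nonconstant periodic traveling wave is co-periodically unstable in gKP-II. This includes the focusing and defocusing mKdV equations, the Gardner equation, and all integer powers of degree at least three. The same holds for all positive waves when $f(u)=\pm u^\nu$ with $\nu\in\RM\setminus\{0,1,2\}$.
\end{corr}

It was observed in \cite{JZ} that a wave with $\{T,M\}_{a,E}\ne0$ cannot be stable for both signs of dispersion. We can now give the exact statement for co-periodic perturbations.

\begin{corr}
A nonconstant periodic traveling wave is co-periodically stable at every $k$ for both signs of $\sigma$ if and only if it is a Mathieu wave. Such waves exist for some non-quadratic, strictly convex nonlinearities.
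\end{corr}

\begin{proof}
If the wave is stable for $\sigma=-1$, then $q$ is smooth by Theorem \ref{t:main}. By \eqref{sumF}, $\gamma\equiv0$ then holds exactly when $q_j=0$ for all $j\ge2$. Existence follows from Lemma \ref{l:mathieu} with $\alpha<0$.
\end{proof}

\subsection{Nonlinear Instability}

We finish by applying Grenier's method \cite{Gre}. Norms are taken on the torus with periods $T$ in $x$ and $2\pi/|k|$ in $y$.

\begin{thm}\label{t:nl}
Let $f\in C^\infty$ and $\sigma=\pm1$, and suppose that $u$ is unstable at $k\ne0$. Then there is $\eps_0>0$ with the following property. For every small $\delta>0$ there is a smooth solution $\psi$ of \eqref{moving} on the torus, defined up to a time $t_\delta=O(|\log\delta|)$, such that
\[
\|\psi(0)-u\|_{H^s}\le C_s\delta\ \text{ for all }s,\qquad\inf_{x_0}\|\psi(t_\delta)-u(\cdot+x_0)\|_{L^2}\ge\eps_0 .
\]
\end{thm}

\begin{proof}
We look for $\psi=u+v$, where $v$ has zero mean in $x$ and solves
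\[
v_t=\cG v+\partial_x\big(f(u+v)-f(u)-f'(u)v\big),\qquad\cG=\partial_x^3+\partial_xq-\sigma\partial_x^{-1}\partial_y^2 .
\]
The dispersive part is a skew-adjoint Fourier multiplier. The standard energy method (see \cite{IN}) therefore gives a unique local smooth solution for small smooth data, which persists as long as its $H^3$ norm stays small.

Let $\Lambda$ be the supremum of the real parts of the eigenvalues of $\cG$ on the modes $e^{ijky}$, $j\in\ZM$. Then $\Lambda>0$ by hypothesis, and $\Lambda\le\frac12\|q'\|_\infty$ by integration by parts. Choose an eigenfunction $v_{10}=e^{ijky}\varphi(x)$ whose eigenvalue $\lambda$ has $\Re\lambda>\Lambda/2$, taking $\varphi$ real if $j=0$ and $\lambda\in\RM$. Put $v_{01}=\bar v_{10}$ and $\eta(t)=\delta e^{t\Re\lambda}$, and set
\[
v^{\rm a}=\sum_{1\le l+m\le r}\delta^{l+m}e^{(l\lambda+m\bar\lambda)t}\,v_{lm}.
\]
For $l+m\ge2$, Taylor expansion of $f$ leads to an equation $(l\lambda+m\bar\lambda-\cG)v_{lm}=\partial_xg_{lm}$. Here $g_{lm}$ is smooth, is determined by the terms of lower order, and has $y$-frequency $(l-m)jk$. On this mode $\cG$ has compact resolvent, and $\Re(l\lambda+m\bar\lambda)>\Lambda$. So there is a unique smooth solution, and $v_{ml}=\bar v_{lm}$. The real function $v^{\rm a}$ solves the equation up to an error $O(\eta^{r+1})$ in $H^3$, as long as $\eta$ is small.

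Let $v$ be the solution with $v(0)=v^{\rm a}(0)$. While $\|v^{\rm a}\|_{C^4}+\|v-v^{\rm a}\|_{H^3}$ is below a fixed small constant, the $H^3$ energy estimate gives
\[
\frac d{dt}\|v-v^{\rm a}\|_{H^3}\le C_0\|v-v^{\rm a}\|_{H^3}+C_r\eta^{r+1},
\]
with $C_0$ independent of $r$. Fix $r\ge1$ with $(r+1)\Re\lambda>C_0$. By Gronwall's inequality and continuity, $\|v-v^{\rm a}\|_{H^3}\le C\eta^{r+1}$ up to the time $t_\delta$ at which $\eta=\theta$. Here $\theta$ is any sufficiently small constant, independent of $\delta$. Thus
\[
v(t_\delta)=2\Re\big(\delta e^{\lambda t_\delta}v_{10}\big)+O(\theta^2).
\]
The leading term has norm comparable to $\theta$. Since $\cG u'=0$ and $\lambda\neq0$, the span of $v_{10}$ and $v_{01}$ does not contain $u'$, so the leading term is at distance at least $c_0\theta$ from $\RM u'$. The translates of $u$ form a smooth embedded closed curve, tangent to $u'$ at $u$. The distance from $\psi(t_\delta)$ to this curve is therefore at least $c_0\theta-C\theta^2$, which is positive for small $\theta$.
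\end{proof}

\section{Conclusions \& Discussion}

We have decided, for every periodic gKdV wave and either sign of dispersion, whether there is a co-periodic transverse instability. For positive dispersion, and for long transverse waves with negative dispersion, the answer depends only on the Hessian of the action. The Jacobian $\{T,M\}_{a,E}$ of \cite{JZ} records the parity of the Morse index of $\Sigma$. For negative dispersion and unrestricted $k$ the answer depends on the whole profile. The sum rule fixes the total amount of instability shared by the two equations, and gKP-II receives none of it only for the cnoidal and Mathieu waves.

Some questions remain. When the long waves are stable, Theorem \ref{t:main} does not locate the unstable wave numbers of gKP-II, and we have not proved that they form an unbounded set. Our argument for Lemma \ref{l:mero} needs the positivity in \eqref{gram}, which is no longer guaranteed once there is instability at some $\kappa>0$. Also, our stability statements are spectral and concern co-periodic perturbations only. We do not know whether the Mathieu waves are nonlinearly stable on tori for negative dispersion.

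\appendix
\section{The Cnoidal Waves}

Suppose that $f''$ is a nonzero constant on the range of $u$. We show that the instabilities with $\kappa<0$ exhaust the sum rule.

The function $q$ has minimal period $2\pi$ and solves $q'''+qq'=0$. After a translation by $0$ or $\pi$, it has the classical form $q=-12\wp(x-id)$, where $\wp$ is the Weierstrass function with periods $2\pi$ and $2id$ for some $d>0$. With $\xi_j=(2j+1)id$, this means that for a constant $\beta$,
\[
q(x)=\beta-12\sum_{j\in\ZM}p(x-\xi_j),\qquad q_n=\frac{6n}{\sinh nd}\quad(n\ge1).
\]
Here we used $p(x)=-\sum_{n\ge1}ne^{inx}$ for $\Im x>0$. The Laurent expansion of $\wp$ shows that \eqref{a01} holds.

For $\theta\in(-\pi,\pi]$, let $w_\theta=\sum_je^{ij\theta}p(x-\xi_j)\in L^2_0$. Define numbers $\mu(\theta)$ and $\kappa(\theta)$ by the scalar version of \eqref{laurent} at $\xi_0$, with $\mathbf e=1$. The function $(A+\mu\partial_x-\kappa)w_\theta$ is then regular at $\xi_0$. It is $2\pi$-periodic and is multiplied by $e^{i\theta}$ under $x\mapsto x+2id$, so it is entire and bounded. Its mean is zero, so it vanishes, and $w_\theta$ solves \eqref{spec}. With $s_r(j)=\sum_{n\ge1}n^re^{-2njd}$, formula \eqref{laurent} gives
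\[
\mu(\theta)=-24\sum_{j\ge1}s_2(j)\sin j\theta,\qquad\kappa(\theta)=-24\sum_{j\ge1}s_3(j)(1-\cos j\theta)\le0 .
\]
The additive constant in $\kappa$ is fixed by $\kappa(0)=0$, which holds because $w_0=(\beta-q)/12$ lies in $\ker A$.

The $w_\theta$ are linearly independent, since they have distinct multipliers $e^{i\theta}$. Hence the sum of $|\mu(\theta)|$ over all $\theta$ with $\kappa(\theta)=\kappa$ is at most $2\gamma(\kappa)$. Changing variables, and using $\sum_{j\ge1}je^{-2jy}=1/(4\sinh^2y)$, we obtain
\[
2\int_{-\infty}^0\gamma\,d\kappa\ \ge\ \int_{-\pi}^\pi\mu(\theta)\kappa'(\theta)\,d\theta=576\pi\sum_{j\ge1}j\,s_2(j)s_3(j)=72\pi\sum_{m,n\ge1}\frac{m^2n^2(m+n)}{\sinh^2((m+n)d)} .
\]
By \eqref{sumF}, the right side equals $2\int_\RM\gamma\,d\kappa$. Since $\gamma$ is continuous and nonnegative, $\gamma(\kappa)=0$ for all $\kappa\ge0$.

\end{document}
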